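\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\mto}{\multimap}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Entropy forced by a multivalued dynamical system]{The entropy forced by a discrete multivalued dynamical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cubical multivalued map built from data is consistent with many dynamical systems. We determine the infimum of their topological entropies when unobserved variables are allowed. It equals the exponential growth rate of the least volume of a chain spanning the space of solutions. Volume means the number of cubes for continuous systems, and the number of cubes with multiplicity for $C^\infty$ systems. This infimum dominates the bounds obtained from the Conley index through symbolic dynamics, and it may be positive when they all vanish. It is the maximum of the corresponding numbers for the Morse sets. It is computable from above, but not from below.
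\end{abstract}
\maketitle

\section{Introduction}
Finitely many measurements never single out one dynamical system. A conclusion drawn from them is reliable only if it holds for every system that could have produced them. The topological approach to sampled dynamics is organized around this requirement. The data are binned on a grid and recorded as a cubical multivalued map $F$. One then computes invariants of $F$ and transfers them to the continuous maps whose graphs lie near the graph of $F$ (cf. \cite{MMRS,BMMP}). The map $F$ need not have a continuous selector. Its Conley index was constructed by Batko and Mrozek \cite{BM}, and Batko \cite{B} proved the Morse equation for it, as a step towards describing the dynamics inside an isolated invariant set.

The conclusion most often sought is chaos. If an isolating neighborhood splits into disjoint pieces, then the index map shows that certain itineraries must occur, which bounds the topological entropy from below (cf. \cite{Sz,Kw,DFT,DF,BMMP}). Other lower bounds of a homotopical nature may be found in \cite{AL,ABS}. These results do not say how much entropy the data actually force. Neither does the entropy of $F$ itself (cf. \cite{KT}), which counts all solutions of $F$ and is often infinite. To answer the question one needs a lower bound together with systems that come arbitrarily close to it.

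First one has to decide which systems compete. A vector of measurements is rarely the whole state: the underlying system may have memory, external forcing, and unstable directions that were not measured. We therefore admit hidden variables. A \emph{model} of $F\colon X\mto X$ is a continuous self-map of $X\times\RR^m\times Y$, with $Y$ compact, which expands $\RR^m$ near infinity and whose first coordinate obeys $F$ up to a small error (Definition \ref{def:model}). The approximations used in \cite{BMMP} correspond to $m=0$ and a one-point $Y$.

Let $X$ be a $d$-dimensional box. The solutions $(x_0,\dots,x_n)$ of $F$ form a cubical set $\Sigma_n$. Consider the integer $d$-chains in $\Sigma_n$ which have their boundary over $\partial X$ and project onto $X$ with degree one. Given an isolated invariant set $S$, let $V^0_n(S)$ be the least number of cubes meeting $S^{n+1}$ in such a chain. Let $V^\infty_n(S)$ be the least number when cubes are counted with multiplicity. Each of these numbers is the solution of a finite Plateau problem.

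The aim of this paper is to prove the formulas
$$
\inf_{g\text{ continuous}}h(g,S)=\lim_{n\to\infty}\frac{\log^+V^0_n(S)}{n},
\qquad
\inf_{g\text{ smooth}}h(g,S)=\lim_{n\to\infty}\frac{\log^+V^\infty_n(S)}{n},
$$
where $g$ runs over the models of $F$ and $h(g,S)$ is the entropy of $g$ over $S$ (Theorem \ref{thm:main}). They hold in every dimension and on the given grid. Nothing is assumed about hyperbolicity or about a splitting of $S$.

Three further results describe these two numbers. They satisfy a counterpart of the Morse equation, in which the sum becomes a maximum and connecting orbits contribute nothing (Theorem \ref{thm:morse}). They dominate the bounds obtained from itineraries, and they can recover the entropy of a sampled flow for which all those bounds are zero (Proposition \ref{prop:conley} and Example \ref{ex:flow}). Finally, no algorithm certifies chaos in all cases in which the data force it (Theorem \ref{thm:undec}).

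The proof draws on several classical ideas. The relation between entropy and volume growth for a given smooth map is due to Gromov, Newhouse and Yomdin \cite{Gr,Ne,Yo}. To pass from a model to a chain we use a random grid, as in the deformation theorem of Federer and Fleming \cite{FF}, and in the smooth case also Yomdin's theorem. To pass from a chain to a model we follow Shub and Sullivan \cite{SS} (see also \cite{Ma}), who realize a chain map by a system preserving a filtration by dimension. Here the chain map takes values in the space of solutions, so that every step of every orbit stays consistent with the data. That multiplicity costs no entropy for continuous maps is the phenomenon behind Shub's example of a degree two map of the sphere with zero entropy (cf. \cite{Sh}).

Our nearly optimal models use a periodic clock, a finite memory and three unstable variables. We do not determine the least entropy of approximations of $F$ without hidden variables. For these our formulas give lower bounds, the best ones that remain valid when hidden variables are present.

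The paper is arranged as follows. Section \ref{sec:prelim} collects the facts we need about cubical maps and entropy. In Section \ref{sec:chains} we introduce spanning chains and extract a small one from any model. The converse construction occupies Section \ref{sec:real}. The formulas and their consequences are proved in Section \ref{sec:formula}, and Section \ref{sec:comp} deals with computability.

\section{Preliminaries}\label{sec:prelim}
Euclidean spaces and products carry the maximum metric unless we say otherwise. We put $\log^+t:=\log\max(t,1)$. A \emph{cube} is a product of sets of the form $\{k\}$ or $[k,k+1]$ with $k\in\ZZ$, and a \emph{cubical set} is a finite union of cubes. The \emph{carrier} of a point is the smallest cube containing it. A cubical set contains the carriers of its points. By $K^{(j)}$ we denote the $j$-skeleton of a cubical set $K$, with $K^{(-1)}=\emptyset$, and by $C_*(K)$ its integer cubical chain complex (cf. \cite{KMM}).

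Throughout the paper $X=[0,L]^d$ with an integer $L\geq2$, and $F\colon X\mto X$ is a multivalued map, identified with its graph. We assume that
\begin{center}
\emph{$F$ is a cubical subset of $X\times X$ and all values of $F$ are contractible.}
\end{center}
Then $F$ is upper semicontinuous and takes a constant value $F(\sigma)$ on the relative interior of each cube $\sigma$. If $\sigma\subset\sigma'$, then $F(\sigma')\subset F(\sigma)$. The maps built from data in \cite{BMMP} are defined on smaller cubical sets $K$. They are brought to the present form by assigning the value $X$ to all points outside the interior of $K$. This does not affect isolating neighborhoods contained in that interior.

A \emph{solution} is a sequence $(x_k)$ in $X$ with $x_{k+1}\in F(x_k)$. It is \emph{full} if it is indexed by $\ZZ$. The union of all full solutions contained in $N$ is denoted by $\Inv(N,F)$, and we use the same notation for single valued maps. A set $S$ is an \emph{isolated invariant set} if $S=\Inv(N,F)\subset\Int N$ for some compact $N\subset X$. Disjoint isolated invariant sets $M_1,\dots,M_q\subset S$ form a \emph{Morse decomposition} of $S$ if every full solution in $S$ either lies in one $M_i$, or has its $\alpha$-limit set in some $M_i$ and its $\omega$-limit set in some $M_j$ with $j<i$ (cf. \cite{B}).

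We fix a number $0<\delta<1/4$. A sequence in $X$ is a \emph{$\delta$-solution} if $\dist((x_k,x_{k+1}),F)\leq\delta$ for all $k$. Given a point $x$, let $\hat x$ be obtained by replacing each coordinate that lies within $\delta$ of an integer by that integer. If $x$ lies within $\delta$ of a cube, then $\hat x$ belongs to that cube. In particular, if $(x_k)$ is a $\delta$-solution, then $(\hat x_k)$ is a solution.

\begin{lem}\label{lem:isol}
Every isolated invariant set $S$ is cubical. If $(x_k)$ is a full $\delta$-solution with $\dist(x_k,S)<1-\delta$ for all $k$, then $\hat x_k\in S$ for all $k$.
\end{lem}
\proof
Let $\sigma_k$ be the carriers of the points of a full solution. Then $\sigma_k\times\sigma_{k+1}\subset F$, so every element of $\prod_k\sigma_k$ is a full solution. This product is connected in the uniform metric. Its elements lying in $S$ form a closed subset, which is also open because $S$ is isolated. Hence, if every $\sigma_k$ meets $S$, then every $\sigma_k$ is contained in $S$.

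Applied to solutions in $S$, this shows that $S$ is cubical. In the second assertion we have $\dist(\hat x_k,S)<1$. Since $S$ is cubical, the carrier of $\hat x_k$ meets $S$, and the same observation applies.
\qed

\begin{lem}\label{lem:R}
There is a $C^\infty$ map $R\colon X\times X\to X$ such that $\dist((x,R(x,y)),F)\leq\delta$ for all $x,y\in X$, and $R(x,y)=y$ whenever $\dist((x,y),F)\leq\delta/2$.
\end{lem}
\proof
Put $\eps:=\delta/6$. Among the cubes of $X$ meeting the open $5\eps$-ball about $x$ there is a smallest one, say $\sigma$, and the image of that ball under $F$ is $F(\sigma)$. Let $G(x)$ be the closed $5\eps$-neighborhood of $F(\sigma)$ in $X$. The map $G$ is lower semicontinuous and takes finitely many values. Each value is a regular neighborhood of a contractible cubical set, hence a contractible polyhedron.

By Michael's theorem \cite[Theorem 1.2]{Mi}, for such a map on a finite dimensional compactum every continuous selection on a closed subset extends to the whole space. We apply this to $(x,y)\mapsto G(x)$ and to the selection $(x,y)\mapsto y$ on the closed $4\eps$-neighborhood of $F$. Finally, we approximate the extension within $\eps$ by a smooth map into $X$, without changing it on the $3\eps$-neighborhood of $F$.
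\qed

\begin{defn}\label{def:model}
A \emph{$\delta$-model} of $F$ is a continuous map
$$
g\colon Z\ni(x,u,y)\mapsto(x',u',y')\in Z,\qquad Z=X\times\RR^m\times Y,
$$
where $m\geq0$ and $Y$ is a nonempty compact metric space, such that
\begin{itemize}
\item[(M1)] $\dist((x,x'),F)\leq\delta$,
\item[(M2)] $u'=2u$ for all $u$ outside some bounded set.
\end{itemize}
The model is \emph{smooth} if $Y$ lies in a Euclidean space and $g$ extends to a $C^\infty$ map on a neighborhood of $Z$. Given an isolated invariant set $S$ of $F$, let $\Lambda(g,S)$ be the union of the bounded full orbits of $g$ whose first coordinate stays within $\delta$ of $S$. We denote by $h(g,S)$ the topological entropy of $g$ on this compact set, and put $h(g,S)=0$ if the set is empty.
\end{defn}

If $S=\Inv(X,F)$, then $\Lambda(g,S)$ contains all bounded full orbits. After rescaling $u$ we may assume that (M2) holds for $|u|\geq1$. Let $B$ be the closed unit ball of $\RR^m$. By Lemma \ref{lem:isol},
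\begin{equation}\label{eq:Nrho}
\Lambda(g,S)=\Inv(N_\rho\times B\times Y,g)\quad\text{for }\delta\leq\rho<1-\delta,
\end{equation}
where $N_\rho$ is the closed $\rho$-neighborhood of $S$ in $X$.

By an \emph{$n$-segment} of $g$ we mean a point $(w,g(w),\dots,g^n(w))$ of $Z^{n+1}$. The following fact is standard.

\begin{lem}\label{lem:seg}
Let $C\subset Z$ be compact, let $h$ be the entropy of $g$ on $\Inv(C,g)$, and let $r,\eta>0$. For all large $n$ the $n$-segments contained in $C$ can be covered by at most $e^{(h+\eta)n}$ sets of diameter at most $r$.
\end{lem}
\proof
Choose $l$ such that the $l$-segments in $\Inv(C,g)$ are covered by at most $e^{(h+\eta/2)l}$ open balls of radius $r/2$. By compactness there is a $q$ such that these balls contain every $l$-segment which extends by $q$ steps in both directions inside $C$. Now cut an $n$-segment into $l$-segments, leaving between $q$ and $q+l$ steps at each end. The two ends contribute a bounded factor to the count.
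\qed

For smooth models we use Yomdin's theorem in the following form. The norm of a derivative is the Euclidean operator norm.

\begin{thm}[cf. {\cite{Yo}, \cite[Section 3]{Gr}, \cite{Bu}}]\label{thm:yomdin}
Let $g\colon\RR^q\to\RR^q$ be a compactly supported $C^\infty$ map, let $\iota\colon[0,1]^p\to\RR^q$ be a $C^\infty$ map, and let $\eta>0$. There exist $r>0$ and $K>0$ with the following property. If $A\subset[0,1]^p$ and $g^k\iota(A)$ has diameter at most $r$ for $0\leq k\leq n$, then $A$ is covered by the images of at most $Ke^{\eta n}$ maps $\gamma\colon[0,1]^p\to[0,1]^p$ of class $C^1$ such that $\|D(g^k\iota\gamma)\|\leq1$ for $0\leq k\leq n$.
\end{thm}

\section{Spanning chains and chain selectors}\label{sec:chains}
For $n\geq1$ let $\Sigma_n\subset X\times X^n$ be the cubical set of all solutions $(x_0,\dots,x_n)$.

\begin{defn}\label{def:span}
A chain $z\in C_d(\Sigma_n)$ is a \emph{spanning chain of length $n$} if $\partial z$ is supported in $\partial X\times X^n$ and the projection to the coordinate $x_0$ sends $z$ to the fundamental chain of $X$. Write $z=\sum z_QQ$. For an isolated invariant set $S$ we put
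$$
\size_S z:=\#\{Q\mid z_Q\neq0,\ Q\cap S^{n+1}\neq\emptyset\},\qquad
\mass_S z:=\sum_{Q\cap S^{n+1}\neq\emptyset}|z_Q|.
$$
The minima of these numbers over all spanning chains of length $n$ are denoted by $V_n^0(S)$ and $V_n^\infty(S)$, respectively.
\end{defn}

\begin{ex}\label{ex:tent}
Let $X=[0,3]$ and $F(1)=F(2)=X$. Put $F(x)=\{3\}$ for $1<x<2$ and $F(x)=\{0\}$ for the remaining $x$. This map has no continuous selector. The sets $M_1=\{0\}$ and $M_2=\{1,2\}$ form a Morse decomposition of $X$. By induction $\Sigma_n$ is an arc, and this arc is the only spanning chain. Its edges meeting $M_2^{n+1}$ are the products of a point of $M_2^n$ with an edge of $X$. Hence $V_n^0(M_2)=V_n^\infty(M_2)=3\cdot2^n$.
\end{ex}

Spanning chains are dual to the chain selectors used in computational homology. Call a cube $\sigma\subset X$ \emph{inner} if $\sigma\not\subset\partial X$. Its \emph{dual} $\sigma^*$ is obtained by replacing each factor $[k,k+1]$ by $\{k\}$ and each factor $\{k\}$ by $[k-1,k]$. This is an inclusion reversing bijection from the inner cubes onto the cubes of $X^*:=[0,L-1]^d$. For a cube $s=\sigma^*$ put
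$$
E_s:=\{(x_1,\dots,x_n)\in X^n\mid x_1\in F(\sigma),\ x_{k+1}\in F(x_k)\text{ for }1\leq k<n\}.
$$
These sets are cubical, and $E_{s'}\subset E_s$ if $s'\subset s$. A \emph{chain selector of length $n$} is an augmentation preserving chain map $\varphi\colon C_*(X^*)\to C_*(X^n)$ such that $\varphi(s)\in C_*(E_s)$ for every cube $s$.

Cubes contained in $\partial X\times X^n$ may be deleted from a spanning chain, and from now on we assume that this has been done. Thus we consider chains $z=\sum\sigma\times z_\sigma$, where $\sigma$ runs over the inner cubes and $z_\sigma\in C_{d-\dim\sigma}(X^n)$.

\begin{lem}\label{lem:sel}
The following holds true:
\begin{itemize}
\item[(i)] every $E_s$ is contractible,
\item[(ii)] there are signs, depending only on $\sigma$, such that $z$ is a spanning chain if and only if $\varphi(\sigma^*):=\pm z_\sigma$ is a chain selector,
\item[(iii)] a chain selector given on a cubical subset of $X^*$ extends to $X^*$; in particular, spanning chains exist.
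\end{itemize}
\end{lem}
\proof
Forgetting $x_n,x_{n-1},\dots,x_2$ in turn, we map $E_s$ onto $F(\sigma)$. Each step is a surjection of compact polyhedra with contractible polyhedral fibers, hence a homotopy equivalence by \cite{Sm}. This proves (i).

The chain $z$ lies in $\Sigma_n$ exactly when $z_\sigma\in C_*(E_{\sigma^*})$ for all $\sigma$. It projects to the fundamental chain exactly when $z_\sigma$ has augmentation one for every $d$-cube $\sigma$. The coefficient of an inner cube $\sigma$ in $\partial z$ is
$$
(-1)^{\dim\sigma}\partial z_\sigma+\sum_{\sigma'}[\sigma':\sigma]\,z_{\sigma'},
$$
where $[\sigma':\sigma]$ are the incidence numbers. Up to signs, $\sigma\mapsto\sigma^*$ identifies the cochain complex of $(X,\partial X)$ with the chain complex of $X^*$. This is immediate for $d=1$ and follows in general by taking tensor products. Under this identification the vanishing of the above coefficients reads $\partial\varphi=\varphi\partial$, which gives (ii).

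Property (iii) follows from (i) and the acyclic carrier theorem.
\qed

\begin{thm}\label{thm:lower}
Let $g$ be a $\delta$-model of $F$ and let $S$ be an isolated invariant set. Then
$$
\limsup_{n\to\infty}\frac1n\log^+V_n^0(S)\leq h(g,S).
$$
If $g$ is smooth, then the same inequality holds for $V_n^\infty(S)$.
\end{thm}
\proof
Assume that (M2) holds for $|u|\geq1$. Fix $y_0\in Y$, $\eta>0$, $\rho\in(3/4,1-\delta)$ and $0<r<\rho-3/4$. Put $h:=h(g,S)$ and $\nu:=d(n+1)$.

For $w=(x,u)\in X\times B$ let $x_k(w)$ and $u_k(w)$ be the first two coordinates of $g^k(x,u,y_0)$. Choose smooth maps
$$
P\colon X\times B\to X^{n+1}\subset\RR^\nu,\qquad U\colon X\times B\to\RR^m
$$
within $r$ of $(x_0,\dots,x_n)$ and of $u_n$, respectively, such that the initial entry of $P(x,u)$ is $x$. If $g$ is smooth, we take these maps themselves.

We first construct a random spanning chain. Let $\theta\in[1/4,3/4]^\nu$ and $c\in[-1/2,1/2]^m$ be independent and uniformly distributed. For $p\in X^{n+1}$ let $Q_\theta(p)$ be the cube whose $i$-th factor is
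$$
[k,k+1]\ \text{ if }p_i=k+\theta_i,\qquad \{k\}\ \text{ if }k-1+\theta_i<p_i<k+\theta_i.
$$
Every point of $Q_\theta(p)$ is within $3/4$ of $p$. If $|p-p'|<1/4$, then $Q_\theta(p)$ is a face of the carrier of $p'$. The sequence $P(w)$ is a $(\delta+r)$-solution and $\delta+r<1/4$. Applying the last remark to each pair of its consecutive entries, we get
\begin{equation}\label{eq:inSigma}
Q_\theta(P(w))\subset\Sigma_n.
\end{equation}

The sets $Q^\theta:=\{p\mid Q_\theta(p)=Q\}$ are the cells of a decomposition dual to the cubical one. By Sard's theorem, almost surely $(P,U)$ is transverse to every $Q^\theta\times\{c\}$ in the interior of $X\times B$. Suppose that $Q\not\subset\partial X\times X^n$. Then $\cl Q^\theta$ misses $\partial X\times X^n$. Moreover, $U$ is within $r$ of $2^nu$ on $X\times\partial B$. Therefore the preimage of $\cl Q^\theta\times\{c\}$ is a compact subset of the interior of $X\times B$.

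This preimage is empty if $\dim Q>d$ and finite if $\dim Q=d$. In the latter case let $z_Q$ be the number of its points, counted with the sign of $\det D(P_I,U)$. Here $I$ is the set of the $d$ coordinates that vary on $Q$, and $P_I$ consists of the corresponding coordinates of $P$. Put $z:=\sum z_QQ$. By \eqref{eq:inSigma} we have $z\in C_d(\Sigma_n)$.

If $\dim Q=d-1$, the preimage is a compact oriented one-manifold. The signed number of its end points is, up to sign, the coefficient of $Q$ in $\partial z$, so this coefficient is zero. Next, let $\sigma$ be a $d$-cube of $X$. Its coefficient in the projection of $z$ is the degree of $U(x,\cdot)$ on $B$ at $c$, where $x$ is the point of $\sigma$ determined by $\theta$. This degree is one. Hence $z$ is a spanning chain.

Let $A$ be the set of those $w$ for which the $n$-segment starting at $(w,y_0)$ lies in $N_\rho\times B\times Y$. Suppose that $w$ contributes to $z_Q$ and $Q$ meets $S^{n+1}$. Then $\dist(x_k(w),S)\leq3/4+r$ for all $k$. Also $|u_n(w)|<1$, so $|u_k(w)|<1$ for all $k\leq n$ by (M2). Thus $w\in A$. By \eqref{eq:Nrho} and Lemma \ref{lem:seg}, for large $n$ the set $A$ is a union of at most $e^{(h+\eta)n}$ pieces, on each of which the $n$-segments differ by at most $r$.

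We now estimate the size. The image of a piece under $P$ lies in a product of $\nu$ intervals of length $3r$. The $i$-th interval contains at most one point of $\theta_i+\ZZ$. It contains one with probability at most $6r$, and these events are independent. If $J$ of them occur, then the product meets at most $\nu^d2^J$ cells $Q^\theta$ with $\dim Q=d$. The expectation of $2^J$ is at most $(1+6r)^\nu$. Therefore
$$
V_n^0(S)\leq\mathbb E\,\size_Sz\leq\nu^d(1+6r)^\nu e^{(h+\eta)n}.
$$
The growth rate of the right hand side is at most $h+\eta+6dr$. As $\eta$ and $r$ are arbitrarily small, the first assertion follows.

Finally, assume that $g$ is smooth. The pair $(\theta_I,c)$ has density at most $2^d$, so the area formula gives
$$
\mathbb E\,\mass_Sz\leq2^d\sum_{|I|=d}\int_A|\det D(P_I,U)|.
$$
Cut off the smooth extension of $g$ outside a neighborhood of $N_\rho\times B\times Y$. Apply Theorem \ref{thm:yomdin} to it and to an affine parametrization $\iota$ of $X\times B\times\{y_0\}$, taking $r$ as small as that theorem requires. Each piece of $A$ is covered by at most $Ke^{\eta n}$ charts. In a chart all rows of the Jacobian matrix of $(P_I,U)$ have norm at most one, so the chart contributes at most one to the integral. Hence $V_n^\infty(S)\leq2^d\nu^dKe^{(h+2\eta)n}$. This completes the proof.
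\qed

\section{Realization of spanning chains}\label{sec:real}
Throughout this section we fix a spanning chain of length $n$, written as a finite sum
\begin{equation}\label{eq:terms}
z=\sum_bk_b\,(\sigma_b\times Q_b).
\end{equation}
Here $\sigma_b$ are inner cubes of $X$, $Q_b$ are cubes of $X^n$, and $k_b$ are nonzero integers. The same cube may occur in several terms.

\begin{thm}\label{thm:real}
There exists a $\delta$-model $g$ of $F$, with $m=3$ and $Y=\{0,\dots,n-1\}\times X^n$, such that
$$
h(g,S)\leq\frac1n\max_i\log^+\#\{b\mid(\sigma_b\times Q_b)\cap M_i^{n+1}\neq\emptyset\}
$$
for every isolated invariant set $S$ and every Morse decomposition $\{M_i\}$ of $S$. If all $k_b$ equal $\pm1$, then $g$ may be chosen smooth.
\end{thm}

We begin by representing $z$ by a continuous map. Let $\varphi$ be the chain selector dual to $z$ and put $s_b:=\sigma_b^*$. Then $\dim Q_b=\dim s_b$ and
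$$
\varphi(s)=\sum_{s_b=s}l_bQ_b,\qquad l_b=\pm k_b.
$$
Write the points of $\RR^3=\RR\times\CC$ as $u=(t,\zeta)$. In this section $|u|:=\max(|t|,|\zeta|)$, and $B$ is the closed unit ball of this norm.

Choose pairwise disjoint closed intervals $J_b\subset(-1,1)$ of positive length. Let $\beta_b$ be the increasing affine bijection of $J_b$ onto $[-1,1]$. Let $s_b'$ be the cube $s_b$ shrunk by the factor $1/2$ about its center, and let $\alpha_b\colon s_b'\to Q_b$ be an orientation preserving similarity. Define the \emph{box}
$$
K_b:=s_b'\times J_b\times\{|\zeta|\leq1/2\}\subset s_b\times B
$$
and the map
$$
\Psi_b\colon K_b\to Q_b\times B,\qquad
\Psi_b(\xi,t,\zeta):=\Bigl(\alpha_b(\xi),\ \beta_b(t),\ 2|\zeta|\,(\zeta/|\zeta|)^{l_b}\Bigr),
$$
where the last entry is $0$ for $\zeta=0$. This map sends boundary to boundary and has degree $l_b$. It is affine if $l_b=\pm1$. Finally, for a cube $s$ of $X^*$ and $j\geq-1$ put
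$$
T_j(s):=(E_s^{(j)}\times B)\cup(E_s\times\partial B).
$$

\begin{lem}\label{lem:Psi}
There are continuous maps $\psi\colon X^*\to X^n$ and $\Psi\colon X^*\times B\to X^n\times B$ such that for every $j$ and every $j$-cube $s$ of $X^*$:
\begin{itemize}
\item[(a)] $\psi(s)\subset E_s$, and $\Psi(\xi,u)=(\psi(\xi),u)$ for $u\in\partial B$,
\item[(b)] $\Psi=\Psi_b$ on every box $K_b$ with $s_b=s$,
\item[(c)] $\Psi$ maps the rest of $s\times B$ into $T_{j-1}(s)$.
\end{itemize}
In particular, $\Psi(s\times B)\subset T_j(s)$.
\end{lem}
\proof
The map $\psi$ is built cube by cube, since the sets $E_s$ are contractible. We construct $\Psi$ by induction on $j$. Fix a $j$-cube $s$ and write $T_i:=T_i(s)$. By (a) and the induction hypothesis, $\Psi$ is already defined on the $(j+2)$-sphere $\partial(s\times B)$ and maps it into $T_{j-1}$.

First we construct a map $\Phi\colon s\times B\to T_j$ which satisfies (b) and (c), disregarding these boundary values. If $s$ has no boxes, let $\Phi$ be a constant in $T_{-1}$. Otherwise its boxes are lined up along the $t$-axis. The facing sides of two consecutive boxes are contractible and are mapped into the path connected space $T_{-1}$. We fill the gap between them with a homotopy in $T_{-1}$. This defines $\Phi$ on the convex hull of the boxes, and the boundary of the hull goes into $T_{j-1}$. We extend $\Phi$ to $s\times B$ by the nearest point retraction onto the hull.

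The space $T_i$ arises from $T_{i-1}$ by attaching the cells $Q\times B$ with $\dim Q=i$. Hence $H_{i+3}(T_i,T_{i-1})=C_i(E_s)$, and the boundary operator of a triple is the cubical one. A map satisfying (b) and (c) sends the fundamental class of $s\times B$ to $\sum l_bQ_b=\varphi(s)$.

We claim that the restrictions of $\Phi$ and $\Psi$ to $\partial(s\times B)$ define the same class in $H_{j+2}(T_{j-1})$. Note that $T_{-1}$ is homotopy equivalent to the two-sphere $\partial B$. If $j=0$, both maps have degree one, by (a) and because $\varphi$ preserves augmentation. If $j\geq1$, then $H_{j+2}(T_{j-2})=0$, so $H_{j+2}(T_{j-1})$ embeds in $C_{j-1}(E_s)$. There the two classes become $\partial\varphi(s)$ and $\varphi(\partial s)$, which are equal.

The contractible space $E_s\times B$ arises from $T_{j-1}$ by attaching cells of dimension at least $j+3$. Therefore $T_{j-1}$ is $(j+1)$-connected. By the Hurewicz theorem the two restrictions are homotopic in $T_{j-1}$. Inserting this homotopy in a collar of $\partial(s\times B)$ disjoint from the boxes, we turn $\Phi$ into the required extension of $\Psi$.
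\qed

\medskip
\noindent\emph{Proof of Theorem \ref{thm:real}.}
Put $\eps:=\delta/6$. The open intervals $(k-2\eps,k-\eps)$, $k=1,\dots,L-1$, will be called \emph{ramps}. Let $\kappa\colon\RR\to[0,L-1]$ be the continuous function which increases affinely from $k-1$ to $k$ on the $k$-th ramp and is constant on each component of the complement of the ramps. We apply $\kappa$ coordinatewise and obtain a map $\RR^d\to X^*$.

For $x\in X$ let $j(x)$ be the number of coordinates of $x$ lying on ramps. This is the dimension of the carrier of $\kappa(x)$. The following two facts are checked coordinatewise:
\begin{gather}
\text{if $\sigma^*$ is the carrier of $\kappa(x)$, then }\dist(x,\sigma)\leq2\eps,\label{eq:k1}\\
\text{if }\dist(x,X^{(j)})\leq\eps,\text{ then }j(x)\leq j.\label{eq:k2}
\end{gather}

\emph{Step 1. Construction of the model.}
Define $\bar\Theta=(\bar p,\bar v)\colon\RR^d\times\RR^3\to X^n\times\RR^3$ by
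$$
\bar\Theta(x,u):=\begin{cases}\Psi(\kappa(x),u),&|u|\leq1,\\(\psi(\kappa(x)),u),&|u|\geq1.\end{cases}
$$
For a term $b$ with $\dim s_b=j$ let $C_b$ be the compact set of all $(x,u)\in X\times B$ such that
$$
(\kappa(x),u)\in K_b,\quad\dist(x,X^{(j)})\leq\frac\eps2,\quad
|\bar v(x,u)|\leq\frac34,\quad\dist(\bar p_n(x,u),X^{(j-1)})\geq\frac\eps2.
$$
The last condition is void for $j=0$. By the first two conditions, $j$ coordinates of $x$ lie on ramps and the others are within $\eps/2$ of integers. Hence $\kappa$ maps a neighborhood of $x$ affinely into $s_b$. By the last two conditions, $(\kappa(x),u)$ is not on the boundary of $K_b$ in $s_b\times B$. Consequently, if $l_b=\pm1$, then $\bar\Theta$ is affine near every point of $C_b$.

We choose a map $\Theta=(p,v)$ with values in $X^n\times\RR^3$ such that
\begin{equation}\label{eq:Theta}
|\Theta-\bar\Theta|\leq\eps/2,\qquad\Theta=\bar\Theta\text{ on every }C_b,\qquad v(x,u)=u\text{ for }|u|\geq2.
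\end{equation}
In general we take $\Theta:=\bar\Theta$. If all $k_b$ equal $\pm1$, we take the convolution of $\bar\Theta$ with an even mollifier of small support. Such a convolution preserves affine maps, and $X^n$ is convex. So we obtain a $C^\infty$ map satisfying \eqref{eq:Theta}.

By \eqref{eq:k1} and \eqref{eq:Theta}, the sequence $(x,p_1(x,u),\dots,p_n(x,u))$ is a $\delta/2$-solution for every $x\in X$ and $u\in\RR^3$. The model computes this sequence once in $n$ steps, stores it, and then plays it back. With $R$ as in Lemma \ref{lem:R} and $(p,v)=\Theta(x,u)$ we put
\begin{equation}\label{eq:model}
g(x,u,k,y):=\begin{cases}
(R(x,p_1),\ 2v,\ k+1,\ p),&k=0,\\
(R(x,y_{k+1}),\ 2u,\ k+1,\ y),&1\leq k<n.
\end{cases}
\end{equation}
Here $y=(y_1,\dots,y_n)\in X^n$, and the clock $k$ is taken modulo $n$. This is a $\delta$-model, and it is smooth if $\Theta$ is.

\emph{Step 2. The number $j(x)$ does not increase.}
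Consider a bounded full orbit. Let $(x^i,u^i)$, $i\in\ZZ$, be its first two coordinates at the consecutive times at which the clock shows $0$. Put $(p^i,v^i):=\Theta(x^i,u^i)$ and $(\bar p^i,\bar v^i):=\bar\Theta(x^i,u^i)$. The map $R$ does not alter $\delta/2$-solutions. Hence $x^i$ is followed on the orbit by $p^i_1,\dots,p^i_n$, and
$$
x^{i+1}=p^i_n,\qquad u^{i+1}=2^nv^i.
$$
If $|u^i|\geq1$, then $|u^{i+1}|\geq\frac32|u^i|$, and the orbit is unbounded. Thus $|u^i|<1$ for all $i$, and so $|\bar v^i|\leq3/4$.

Let $s$ be the carrier of $\kappa(x^i)$ and $j:=j(x^i)$. Lemma \ref{lem:Psi} gives $(\bar p^i,\bar v^i)\in T_j(s)$. As $\bar v^i\notin\partial B$, the point $\bar p^i$ lies in the $j$-skeleton of $X^n$. Hence $\bar p^i_n\in X^{(j)}$ and
\begin{equation}\label{eq:near}
\dist(x^{i+1},X^{(j)})\leq\eps/2.
\end{equation}
By \eqref{eq:k2} we get $j(x^{i+1})\leq j(x^i)$. We call the orbit \emph{regular} if $j(x^i)$ does not depend on $i$.

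\emph{Step 3. Coding of regular orbits.}
Suppose that $j(x^i)=j$ for all $i$. By \eqref{eq:k2} we have $\dist(x^{i+1},X^{(j-1)})>\eps$, and therefore $\dist(\bar p^i_n,X^{(j-1)})>\eps/2$. In particular $(\bar p^i,\bar v^i)\notin T_{j-1}(s)$. By Lemma \ref{lem:Psi}(c), the point $(\kappa(x^i),u^i)$ lies in a unique box $K_{b_i}$. Together with \eqref{eq:near} for the preceding index, this shows that $(x^i,u^i)\in C_{b_i}$. Hence
\begin{equation}\label{eq:branch}
(p^i,v^i)=\Psi_{b_i}(\kappa(x^i),u^i).
\end{equation}
The cube $Q_{b_i}$ has dimension $j$, and its last factor is not contained in $X^{(j-1)}$. So $Q_{b_i}$ is the product of $n-1$ vertices of $X$ and a $j$-cube $\tau_i$ of $X$. The point $x^{i+1}$ lies in $\tau_i$, and each of its $j$ coordinates that vary on $\tau_i$ lies on a ramp.

We claim that the sequence $(b_i)$ determines the orbit. Take two regular orbits with the same sequence, and write $\xi^i=\kappa(x^i)$ and $u^i=(t^i,\zeta^i)$. A unit interval contains at most one ramp. Hence, by \eqref{eq:branch}, the distance between the two values of $\xi^i$ is multiplied by $2/\eps$ when $i$ increases by one. The distance between the two values of $t^i$ is multiplied by at least $2^n$. Along each orbit $|\zeta^{i+1}|=2^{n+1}|\zeta^i|$. All these quantities are bounded, so they vanish. By \eqref{eq:branch} the two orbits coincide.

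Every first coordinate $x$ on a regular orbit is within $2\eps$ of a vertex. Thus the points $\hat x$ form a full solution consisting of vertices. By \eqref{eq:k1} and \eqref{eq:branch},
\begin{equation}\label{eq:round}
(\hat x^i,\hat p^i)\in\sigma_{b_i}\times Q_{b_i}.
\end{equation}

\emph{Step 4. The entropy.}
Let $\mu$ be an ergodic invariant measure on $\Lambda(g,S)$. We lift it to the space of full orbits, which preserves ergodicity and entropy. By Step 2 and the Poincar\'e recurrence theorem almost every orbit is regular. The associated solution of vertices lies in $S$, by Lemma \ref{lem:isol}.

By ergodicity, for almost every orbit this solution visits the same finite set of vertices, each of them infinitely often in the future. That set is the $\omega$-limit set of the solution, so it lies in one Morse set $M$. By \eqref{eq:round}, almost every sequence $(b_i)$ uses only terms whose cubes meet $M^{n+1}$.

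By Step 3, the map $g^n$ on the orbits with clock $0$ at time zero is measurably isomorphic to a shift over this set of terms. Hence $nh_\mu(g)$ is at most the logarithm of their number. The variational principle completes the proof.
\qed

\section{Entropy formula}\label{sec:formula}
We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $F\colon[0,L]^d\mto[0,L]^d$ have a cubical graph and contractible values, and let $S$ be an isolated invariant set of $F$. For $\ell\in\{0,\infty\}$ the limit
$$
h_\ell(S,F):=\lim_{n\to\infty}\frac1n\log^+V_n^\ell(S)
$$
exists and equals $\inf_n\frac1n\log^+V_n^\ell(S)$. For every $0<\delta<1/4$,
\begin{align*}
h_0(S,F)&=\inf\{h(g,S)\mid g\text{ is a $\delta$-model of }F\},\\
h_\infty(S,F)&=\inf\{h(g,S)\mid g\text{ is a smooth $\delta$-model of }F\}.
\end{align*}
\end{thm}
\proof
Denote the two infima over models by $e_0$ and $e_\infty$. Take a spanning chain of length $n$ and of least size, and write it in the form \eqref{eq:terms} with one term for each cube. Theorem \ref{thm:real}, applied to the Morse decomposition $\{S\}$, gives $e_0\leq\frac1n\log^+V_n^0(S)$.

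Next take a chain of least mass, and split each coefficient $z_Q$ into $|z_Q|$ terms equal to $\pm1$. In the same way we get $e_\infty\leq\frac1n\log^+V_n^\infty(S)$. Together with Theorem \ref{thm:lower} this yields
$$
\limsup_{n\to\infty}\frac1n\log^+V_n^\ell(S)\leq e_\ell\leq\inf_n\frac1n\log^+V_n^\ell(S),
$$
and all assertions follow.
\qed

We call $h_0(S,F)$ the \emph{forced entropy} and $h_\infty(S,F)$ the \emph{smooth forced entropy} of $S$. A model which is nearly optimal for one Morse set need not be so for another. The next theorem shows that these requirements can be met simultaneously.

\begin{thm}\label{thm:morse}
If $\{M_1,\dots,M_q\}$ is a Morse decomposition of $S$, then
$$
h_\ell(S,F)=\max_ih_\ell(M_i,F)\quad\text{for }\ell\in\{0,\infty\}.
$$
\end{thm}
\proof
The inequality $\geq$ holds because $V_n^\ell(S)\geq V_n^\ell(M_i)$. For the converse, note that by Theorem \ref{thm:main} the forced entropies do not change when $X$ and $F$ are dilated by the factor two. So we may assume that no cube meets two Morse sets.

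Let $X_i^*$ be the union of the cubes $\sigma^*$ for which $\sigma$ meets $M_i$. This family of cubes is closed under taking faces, so the sets $X_i^*$ are pairwise disjoint. Let $z_i$ be a spanning chain realizing $V_n^\ell(M_i)$, and let $\varphi_i$ be the dual chain selector. By Lemma \ref{lem:sel}(iii) there is a chain selector equal to $\varphi_i$ on $X_i^*$ for every $i$. In its dual spanning chain, the cubes meeting $M_i^{n+1}$ have the same coefficients as in $z_i$. Theorems \ref{thm:real} and \ref{thm:main} now give
$$
h_\ell(S,F)\leq\max_i\frac1n\log^+V_n^\ell(M_i),
$$
and we let $n$ tend to infinity.
\qed

For instance, in Example \ref{ex:tent} we have $V_n^\ell(M_1)=1$, and so $h_0(X,F)=h_\infty(X,F)=\log2$.

We now compare the forced entropy with the bounds given by the Conley index. Let $\delta<1/8$, and let $f\colon X\to X$ be a continuous map whose graph lies within $\delta$ of $F$. Suppose that $S$ is a union of disjoint compact sets $S_1,\dots,S_q$, and let $N_i$ be the closed $1/3$-neighborhood of $S_i$. By Lemma \ref{lem:isol}, the $N_i$ are disjoint and their union $N$ is an isolating neighborhood for $f$.

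Take an index pair for $f$ in $N$. Let $I$ be the index map on its cohomology over a field, and let $\Pi_i$ be the projection onto the summand corresponding to $N_i$. Let $\Omega(f)$ be the subshift of all sequences $(i_k)_{k\in\ZZ}$ such that
$$
\Pi_{i_k}I\,\Pi_{i_{k+1}}I\cdots I\,\Pi_{i_l}\neq0\quad\text{for all }k<l.
$$
It is known that every element of $\Omega(f)$ is the itinerary of a full orbit in $N$. Moreover, $\Omega(f)$ depends only on the Conley index of the decomposition, which is invariant under continuation (cf. \cite{Sz,Kw}). The entropy bounds in \cite{DFT,DF,BMMP} come from subshifts of this kind and their subsystems.

\begin{prop}\label{prop:conley}
The entropy of $\Omega(f)$ is at most $h_0(S,F)$.
\end{prop}
\proof
It suffices to bound the entropy of $\Omega(f)$ by $h(g,S)$ for the models \eqref{eq:model}. Put $g_1(x,u,k,y):=(f(x),2u,k+1,0)$. Interpolate linearly between $g$ and $g_1$, and correct the first coordinate with the map $R$ that Lemma \ref{lem:R} provides for $2\delta$. We obtain a homotopy from $g$ to $g_1$ through $2\delta$-models.

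By Lemma \ref{lem:isol}, the set $N\times\{|u|\leq2\}\times Y$ is an isolating neighborhood throughout the homotopy. The index of $g_1$ consists of $n$ cyclically permuted copies of the index of $f$, shifted by three degrees. Hence $\Omega(g)=\Omega(g_1)=\Omega(f)$, and $g$ has all these itineraries in $\Lambda(g,S)$.
\qed

The remaining examples are enclosures of single valued maps. Given a continuous self-map $f$ of a $d$-dimensional box, rescale the box to $[0,L]^d$. Let $F_L$ be the union of the sets $\sigma\times\Box f(\sigma)$, where $\sigma$ runs over the $d$-cubes and $\Box f(\sigma)$ is the smallest box with integer vertices containing $f(\sigma)$. The value $F_L(x)$ is star-shaped with respect to $f(x)$, hence contractible. In the original scale, the $\delta$-solutions of $F_L$ are pseudo-orbits of $f$ whose jumps tend to zero as $L\to\infty$.

\begin{ex}\label{ex:flow}
The inequality in Proposition \ref{prop:conley} may be strict. Let $W$ be the mapping torus of a linear automorphism of the two-torus with eigenvalues $\lambda>1$ and $\lambda^{-1}$. Its universal cover is $\RR^3$ with the metric $\lambda^{2s}da^2+\lambda^{-2s}db^2+ds^2$, and the suspension flow translates $s$. Embed $W$ in the interior of a box. Extend the flow to a smooth flow on the box which, on a closed tubular neighborhood $N$ of $W$, commutes with the projection to $W$ and contracts its fibers. Let $f$ be the time-one map.

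Every isolated invariant set of $f$, or of an iterate of $f$, is invariant under the flow. Indeed, its images under short times of the flow are invariant and stay in the isolating neighborhood. So each piece of a decomposition is invariant, all itineraries are constant, and the resulting entropy bounds are zero. On the other hand, $S_L:=\Inv(N,F_L)$ is an isolated invariant set for large $L$, and we claim that
$$
\lim_{L\to\infty}h_0(S_L,F_L)=\lim_{L\to\infty}h_\infty(S_L,F_L)=\log\lambda.
$$
The upper bound holds because $f$ is a smooth model with $\Lambda(f,S_L)=W$.

For the lower bound fix a small $\eta>0$, a large $L$, and a $\delta$-model $g$ of $F_L$, with (M2) valid for $|u|\geq1$. Then $\Lambda(g,S_L)=\Inv(N\times B\times Y,g)$. Consider the orbits starting over the curve $(a,0,0)$, $0\leq a\leq1$, with $u\in B$ and a fixed $y$. They stay over $N$ and project to $\eta$-pseudo-orbits in $W$. The lifts $(a_k,b_k,s_k)$ of these pseudo-orbits depend continuously on $(a,u)$ and satisfy
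$$
s_k\geq(1-\eta)k,\qquad|a_k-a_{k-1}|\leq\eta\lambda^{-(1-\eta)k}.
$$
Hence $|a_n-a|\leq1/4$. By the Poincar\'e--Miranda theorem on $[0,1]\times B$, for each $\alpha\in[1/4,3/4]$ there is an orbit with $a_n=\alpha$ and $u_n=0$. Its $n$-segment lies in $N\times B\times Y$.

The initial curve is embedded in $W$. Therefore, if two such segments are $r$-close for a small $r$ independent of $n$, their lifts are close at time zero, and by induction at all times up to $n$. Then the two values of $\alpha$ differ by at most $\lambda^{-(1-\eta)n}$. Lemma \ref{lem:seg} gives $h(g,S_L)\geq(1-\eta)\log\lambda$, which proves the claim. For related estimates concerning homeomorphisms close to a partially hyperbolic map see \cite{HZ}.
\end{ex}

\begin{ex}\label{ex:two}
The two forced entropies may differ. Let $f\colon[-1,1]^2\to[-1,1]^2$ double the polar angle and satisfy $|f(x)|=\min(2|x|,1)$. Let $L$ be large and even, and put $S:=\Inv([-\frac12,\frac12]^2,F_L)$. Since $\Lambda(f,S)=\{0\}$, we have $h_0(S,F_L)=0$.

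By the Vietoris theorem every spanning chain is homologous in $\Sigma_n$, modulo the part over $\partial X$, to the graph of $(f,\dots,f^n)$. Solutions starting on the boundary stay away from the origin. Hence the projection of the chain to $x_n$ covers a square at the origin with multiplicity $2^n$. Every solution ending at the origin lies in $S$, because it can be continued backwards by an orbit of $f$. So $V_n^\infty(S)\geq2^n$ and $h_\infty(S,F_L)\geq\log2$.
\end{ex}

\section{Computability}\label{sec:comp}
A pair $(F,S)$ is a finite object, and the spanning chains are the integer solutions of a finite linear system. Hence the numbers $V_n^\ell(S)$ are computable. By Theorem \ref{thm:main}, there is an algorithm which produces upper bounds decreasing to $h_\ell(S,F)$. Lower bounds behave differently.

\begin{thm}\label{thm:undec}
Let $H\subset\NN$ be the halting set. There is a computable sequence of pairs $(F^i,S^i)$ such that $h_\infty(S^i,F^i)=0$ for $i\in H$ and $h_0(S^i,F^i)\geq\log2$ for $i\notin H$. Consequently, no algorithm halts on exactly those pairs $(F,S)$ whose forced entropy is positive. The same is true for the smooth forced entropy.
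\end{thm}
\proof
By a theorem of Novikov (cf. \cite{CL}) there is a computable sequence of triangulated homology $5$-spheres, the $i$-th of which is simply connected if and only if $i\in H$. Remove an open $5$-simplex from the $i$-th one. The resulting connected complex $K$ is contractible if $i\in H$, and it is not simply connected otherwise.

Form $K'$ by attaching the interval $[0,4]$, called the \emph{tail}, at its end $0$ to a vertex of $K$. Let $t$ be the coordinate on the tail, extended by zero to $K$. Let $\phi\colon K'\to K'$ be the identity on $K$ and the map $t\mapsto\min(2t,4)$ on the tail. On $W:=K'\times\RR/\ZZ$ consider the map $f_W(w,\vartheta):=(\phi(w),2\vartheta)$.

Embed $W$ as a rational polyhedron in the interior of a box. Let $\pi\colon T\to W$ be a rational piecewise linear retraction of a closed neighborhood of $W$. Extend $f_W\pi$ to a rational piecewise linear self-map $f$ of the box. From the Lipschitz constants one computes an $L$ with the following property: the $\delta$-solutions of $F_L$ starting in $T$ continue well inside $T$ and project under $\pi$ to $10^{-2}$-pseudo-orbits of $f_W$. Here $K'$ carries the path metric with edges of length one.

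Along such a pseudo-orbit the condition $t\geq1$ persists, and it leads to $t>2$ within two steps. Hence $N:=\{x\in T\mid t(\pi(x))\leq2\}$ is an isolating neighborhood for $F^i:=F_L$. We put $S^i:=\Inv(N,F^i)$. This set is cubical, so it is found by a finite search. For every $\delta$-model with (M2) valid for $|u|\geq1$ we have $\Lambda(g,S^i)=\Inv(N\times B\times Y,g)$.

\emph{Case 1.} Let $i\in H$ and let $\eta>0$ be small. Move the points of $K$ in steps of size at most $\eta$ along a strong deformation retraction onto the attaching vertex. At each of these steps apply $\phi$ on the tail. Once all of $K'$ has been moved into the tail, iterate $t\mapsto\min(2t+\eta,4)$ until all points reach $t=4$. Double $\vartheta$ at every step.

We obtain continuous maps $w_1=\mathrm{id},w_2,\dots,w_n\colon W\to W$. They assign to each point an $\eta$-pseudo-orbit of $f_W$ ending at $t=4$. Extend the maps $w_kf$ from $T$ to $X$ and approximate them by smooth maps $p_k\colon X\to X$. If $\eta$ and the approximation error are small enough, then $(x,p_1(x),\dots,p_n(x))$ is a $\delta/2$-solution ending outside $N$ for every $x\in T$. Formula \eqref{eq:model}, with the coordinate $u$ omitted, defines a smooth $\delta$-model $g$ with $\Lambda(g,S^i)=\emptyset$. Thus $h_\infty(S^i,F^i)=0$.

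\emph{Case 2.} Let $i\notin H$. The universal cover of $K'$ has at least two tails. Let $\chi$ be the continuous function on it which equals $-t$ on one tail and $t$ everywhere else. Choose a path $\gamma\colon[0,1]\to\widetilde{K'}$ with $\chi(\gamma(0))=-4$ and $\chi(\gamma(1))=4$.

Let $g$ be any $\delta$-model. Consider the orbits starting over $(\gamma(a),\vartheta)$, with $(a,\vartheta,u)\in[0,1]^2\times B$ and a fixed $y$. Lift their projections to $\widetilde{K'}\times\RR$, and let $\chi_n$ and $\vartheta_n$ be the values of $\chi$ and of the lifted angle at time $n$. Then $\chi_n<0$ for $a=0$ and $\chi_n>0$ for $a=1$. Moreover, $|\vartheta_n-2^n\vartheta|\leq10^{-2}\cdot2^n$.

By the Poincar\'e--Miranda theorem, for each integer $q$ between $2^n/4$ and $3\cdot2^n/4$ there is an orbit with $\chi_n=0$, $\vartheta_n=q$ and $u_n=0$. It has $t<1$ up to time $n$, so its $n$-segment lies in $N\times B\times Y$. Its initial angle lies in $[1/5,4/5]$. If two such segments are $r$-close for a small $r$ independent of $n$, then their lifted angles stay close, so they have the same $q$. Lemma \ref{lem:seg} gives $h(g,S^i)\geq\log2$, and hence $h_0(S^i,F^i)\geq\log2$.

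The last assertions follow because $h_0\leq h_\infty$ and the complement of $H$ is not recursively enumerable.
\qed

\end{document}
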